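# A short proof of the Gevrey linearization theorem on the torus, with optimal loss of regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounemoura proved that, in non-analytic Gevrey classes, small perturbations of a constant vector field on the torus can be linearized under the arithmetic condition that is optimal for the cohomological equation. We give a self-contained proof by one induction, using only Fourier series, Cauchy's inequality and the mean value inequality. The proof gives a stronger theorem: the hypothesis is weaker, the estimates are linear, and the loss of regularity is optimal up to the endpoint.

## 1. Introduction

Fix $n\ge2$ and $0<a<1$. Put $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $\varphi(t)=t^a/a$. Fourier indices $k\in\mathbb Z^n$ carry the norm $|k|=\max|k_i|$. All other vectors carry the dual norm $|z|=\sum|z_i|$, and matrices carry the corresponding operator norm. Let $\mathcal F_r$ be the Banach space of maps $f=\sum_k\hat f(k)e^{2\pi ik\cdot x}:\mathbb T^n\to\mathbb R^n$ with
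$$\|f\|_r:=\sup_k|\hat f(k)|\,e^{r\varphi(|k|)}<\infty .$$
(The norm in [2] takes the maximum over components and differs from this one by a factor of at most $n$.) Write $\omega\in\mathcal A_\tau$ if, for some $\gamma>0$,
$$|2\pi k\cdot\omega|\ge\gamma\,e^{-\tau\varphi(|k|)}\qquad(k\in\mathbb Z^n\setminus\{0\}).\tag{1}$$

Given a small vector field $F$, we seek $\lambda\in\mathbb R^n$ and a diffeomorphism $\Phi$ of $\mathbb T^n$, with $\Phi-\mathrm{id}$ periodic, such that $\Phi^*(\omega+F-\lambda)=\omega$. That is,
$$D\Phi\,\omega=\omega+F\circ\Phi-\lambda.\tag{2}$$

### Previous results

Bounemoura and Féjoz [3], and Lopes Dias and Gaivão [4], proved Gevrey linearization under a Bruno-type summability condition adapted to $a$. Bounemoura removed that condition. The following is his main theorem [2, §3.2], and it is the best earlier result I know.

**Theorem (Bounemoura).** *Let $r_0>r>0$, $\tau>\tau_0>0$, $1<\kappa<2$ and $b=a/(1-a)$. Assume*
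$$r>c\tau,\qquad c=32^b(\kappa-1)(\kappa^{1-a}-1)^{-1/(1-a)},$$
*and put $\nu=8^{-b}(r-c\tau)/2$ and $\iota=8^{-b}\nu/r$. There are $\varepsilon^*,C>0$, depending only on these parameters and $n$, with the following property. If $\omega$ satisfies (1) with exponent $\tau_0$, and $\varepsilon=\|F\|_{r_0}\le\gamma\varepsilon^*$, then (2) has a solution with $|\lambda|\le C\varepsilon$ and $\|\Phi-\mathrm{id}\|_\nu\le C(\varepsilon/\gamma)^\iota$.*

His proof approximates $F$ by analytic fields, using almost analytic extensions [6] and Popov's approximation lemma [7]. It then applies an analytic KAM theorem infinitely many times. That theorem, itself proved by an infinite iteration, is Pöschel's [8], combined with Moser's extension to non-constant modifying terms [5].

### What is new

We use none of these tools, and we prove more.

**Theorem 1.** *Let $r,\tau,\nu>0$ satisfy*
$$\tau<(1-a)r,\qquad \nu<r-\tau .$$
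*There are $\varepsilon^*,C>0$, depending only on $n,a,r,\tau,\nu$, with the following property. If $\omega$ satisfies (1) and $\|F\|_r\le\gamma\varepsilon^*$, then (2) has a solution with*
$$|\lambda|\le C\|F\|_r,\qquad\|\Phi-\mathrm{id}\|_\nu\le C\|F\|_r/\gamma .$$

**Theorem 1 implies Bounemoura's theorem.** Since $\kappa^{1-a}-1\le(\kappa-1)^{1-a}$, we have $c\ge32^b\ge1+b=1/(1-a)$. His parameters therefore satisfy $\tau_0<(1-a)r_0$, $\nu<r_0-\tau_0$ and $\iota<1$. Apply Theorem 1 to $(r_0,\tau_0,\nu)$ with $\varepsilon^*\le1$, and use $\varepsilon/\gamma\le(\varepsilon/\gamma)^\iota$.

For example, when $a=1/2$ his theorem requires $r>186\tau$ and gives some $\nu<r/16$. Theorem 1 requires $r>2\tau$ and gives every $\nu<r-\tau$.

Section 2 contains the entire proof. Section 3 shows that the loss of regularity is optimal and derives the two qualitative theorems of [2, §3.2]. I do not claim that the condition $\tau<(1-a)r$ is necessary.

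### Method and credit

We use the classical KAM step with a modifying term [1, 5], and we add one block of Fourier modes of $F$ at each step. Pöschel [10] added Fourier blocks in this way for Diophantine frequencies and finite smoothness. Slowly converging schemes are due to Rüssmann [11]; see also [9]. Bounemoura [2, §3.3] suggested replacing the analytic KAM theorem by a KAM step, but expected a technical convergence argument.

The new ingredient is the choice of scales. We truncate at the point $N_j$ where $\varphi(N_j)=j^2$, and we work on complex strips of width proportional to $\varphi'(N_j)$. The tangent line to $\varphi$ at $N_j$ then converts between Gevrey and analytic bounds with no loss in the leading exponent, so plain Fourier truncation suffices. Moreover, each step gains a factor exponentially small in $j$, which absorbs all constants and polynomial factors.

## 2. Proof of Theorem 1

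Dividing $\omega,F,\lambda$ by $\gamma$, we may assume $\gamma=1$. We may also assume $F\neq0$. Fix $p,q,\eta$ with
$$\max\Big\{\nu+\tau,\ \frac{\tau}{1-a}\Big\}<p<q<r,\qquad 0<\eta\le\frac14,\qquad(1+\eta)q\le r .$$
For quantities depending on $j\ge1$, we write $A\lesssim B$ if $A\le Cj^CB$, where $C$ depends only on $n,a,r,\tau,\nu$. **Thus $\lesssim$ ignores powers of $j$.**

### 2.1. Scales and strips

Put
$$N_j=(aj^2)^{1/a},\qquad h_j=\varphi'(N_j)=N_j^{a-1},\qquad d_j=q(h_j-h_{j+1}).$$
Then $\varphi(N_j)=j^2$ and $h_jN_j=aj^2$. The concave function $\varphi$ lies below its tangent at $N_j$:
$$\varphi(t)\le(1-a)j^2+h_jt\qquad(t\ge0).\tag{3}$$
From $h_{j+1}/h_j=(1+1/j)^{-2(1-a)/a}$ we get
$$d_jN_j=2(1-a)qj+O(1).\tag{4}$$
In particular $N_j\lesssim1$ and $1/d_j\lesssim1$, and the number of $k$ with $|k|\le N_j$ is $\lesssim1$.

Let $U_s=\{z\in\mathbb C^n:2\pi|\operatorname{Im}z|<s\}$ and $|f|_s=\sup_{U_s}|f|$. A bound on $|f|_s$ includes the assertion that $f$ extends holomorphically to $U_s$. For periodic $f$ and $0<d<s$ we have the standard inequalities
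$$|\hat f(k)|\le|f|_se^{-s|k|},\qquad|f|_s\le\sum_k|\hat f(k)|e^{s|k|},\qquad|Df|_{s-d}\le\frac{2\pi}{d}|f|_s.\tag{5}$$

Let $S_j$ denote Fourier truncation to $|k|\le N_j$. The modes of $S_jF-S_{j-1}F$ satisfy $\varphi(|k|)>(j-1)^2$ and $h_j|k|\le aj^2$. Hence, for $\sigma>0$ and $j\ge2$,
$$|S_jF-S_{j-1}F|_{\sigma h_j}\lesssim e^{-(1-a)\sigma j^2+2\sigma j}\,\|F\|_\sigma.\tag{6}$$
In the other direction, (3) and (5) give
$$\|f\|_\nu\le e^{(1-a)\nu j^2}\,|f|_{\nu h_j}.\tag{7}$$

### 2.2. The iteration

We start at a large index $J$, with $\Phi_J=\mathrm{id}$ and $\lambda_J=0$. Put $F_j=S_jF$ for $j\ge J$, and $F_{J-1}=0$. Given $\Phi_j$ and $\lambda_j$, define the error
$$E_j=\omega+F_j\circ\Phi_j-\lambda_j-D\Phi_j\,\omega .$$
Writing $\langle\cdot\rangle$ for the mean over $\mathbb T^n$, set
$$\mu_j=\big\langle(D\Phi_j)^{-1}\big\rangle^{-1}\big\langle(D\Phi_j)^{-1}E_j\big\rangle,\qquad g_j=(D\Phi_j)^{-1}(E_j-\mu_j).$$
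Then $\langle g_j\rangle=0$, so there is a unique real trigonometric polynomial $v_j$ of mean zero with $Dv_j\,\omega=S_jg_j$. Put
$$\psi_j=\mathrm{id}+v_j,\qquad\Phi_{j+1}=\Phi_j\circ\psi_j,\qquad\lambda_{j+1}=\lambda_j+\mu_j .$$

By definition, $\omega+F_j\circ\Phi_j-\lambda_{j+1}=D\Phi_j(\omega+g_j)$. Compose this with $\psi_j$ and subtract $D\Phi_{j+1}\,\omega=(D\Phi_j\circ\psi_j)(\omega+S_jg_j)$. The result is
$$E_{j+1}=(D\Phi_j\circ\psi_j)\,(g_j\circ\psi_j-S_jg_j)+(F_{j+1}-F_j)\circ\Phi_{j+1}.\tag{8}$$

Theorem 1 uses the next lemma with $s_j=qh_j$. Other widths are needed only in Section 3.

**Lemma.** *The following holds once $J$ exceeds a constant depending only on $n,a,r,\tau,\nu$. Let $0<\delta\le1$ and $\delta_j=\delta e^{-(1-a)pj^2}$. Suppose that numbers $s_j>0$ satisfy*
$$s_j-s_{j+1}\ge d_j,\qquad|F_j-F_{j-1}|_{(1+\eta)s_j}<\delta_j/2\qquad(j\ge J).\tag{9}$$
*Then the iteration is defined for all $j\ge J$, and*
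$$|D\Phi_j-I|_{s_j}\le\eta-1/j,\qquad|E_j|_{s_j}\le\delta_j.\tag{10}$$
*Moreover $|\mu_j|\le2\delta_j$, and*
$$|\Phi_{j+1}-\Phi_j|_s\lesssim\delta\,e^{-(1-a)(p-\tau)j^2}\qquad\text{for }0<s\le s_{j+1}-\tau h_j.\tag{11}$$

*Proof.* Since $E_J=F_J$, (10) holds for $j=J$ if $J\ge1/\eta$. Assume (10) for some $j\ge J$, and drop the index from $g_j,v_j,\psi_j$. The constants in $\lesssim$ do not depend on $J$, so $J$ can be fixed once for all steps.

*The correction.* From $|D\Phi_j-I|_{s_j}\le\frac14$ we get $|(D\Phi_j)^{-1}-I|_{s_j}\le\frac13$. So $\langle(D\Phi_j)^{-1}\rangle$ has an inverse of norm at most $\frac32$. It follows that $|\mu_j|\le2\delta_j$ and $|g|_{s_j}\le4\delta_j$. By (1) and (5),
$$|\hat v(k)|\le4\delta_j\,e^{\tau\varphi(|k|)-s_j|k|}.\tag{12}$$
Summing over $|k|\le N_j$ gives
$$|v|_{s_j}+|Dv|_{s_j}\lesssim\delta_je^{\tau j^2}\le e^{-\alpha j^2},\qquad\alpha:=(1-a)p-\tau>0 .$$

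*The new map.* For $J$ large, we therefore have $2\pi|v|_{s_j}\le d_j/2$ and $2|Dv|_{s_j}\le\frac1j-\frac1{j+1}$. For $z\in U_{s_{j+1}}$, the segment from $z$ to $\psi(z)$ then lies in $U_{s_j-d_j/2}$. Thus $\Phi_{j+1}$ is holomorphic on $U_{s_{j+1}}$, and the chain rule gives
$$|D\Phi_{j+1}-I|_{s_{j+1}}\le|D\Phi_j-I|_{s_j}+2|Dv|_{s_j}\le\eta-\frac1{j+1}.$$
For $s$ as in (11), the mean value inequality, (12) and (3) give
$$|\Phi_{j+1}-\Phi_j|_s\le2|v|_s\le8\delta_j\sum_{|k|\le N_j}e^{\tau(\varphi(|k|)-h_j|k|)}\lesssim\delta_je^{(1-a)\tau j^2}.$$
This is (11).

*The new error.* By the mean value inequality and Cauchy's inequality,
$$|g\circ\psi-g|_{s_{j+1}}\le|Dg|_{s_j-d_j/2}\,|v|_{s_j}\lesssim\delta_je^{-\alpha j^2}.$$
For $J$ large we have $d_jN_j\ge1$, so $e^{-d_j|k|}\le e^{-d_jN_j}e^{1-|k|/N_j}$ when $|k|>N_j$. Hence, by (5) and (4),
$$|g-S_jg|_{s_{j+1}}\le4\delta_j\sum_{|k|>N_j}e^{-d_j|k|}\lesssim\delta_je^{-2(1-a)qj}.$$
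Now $\delta_{j+1}=\delta_je^{-(1-a)p(2j+1)}$ and $p<q$. So for $J$ large, each of these two terms is at most $\delta_{j+1}/8$. The first term of (8) is then at most $\delta_{j+1}/2$ on $U_{s_{j+1}}$.

Finally, $\Phi_{j+1}$ is real on $\mathbb R^n$, so for $z\in U_{s_{j+1}}$,
$$|\operatorname{Im}\Phi_{j+1}(z)|\le|\Phi_{j+1}(z)-\Phi_{j+1}(\operatorname{Re}z)|\le(1+\eta)|\operatorname{Im}z| .$$
By (9), the second term of (8) is also at most $\delta_{j+1}/2$ on $U_{s_{j+1}}$. This proves (10) for $j+1$. ∎

### 2.3. Conclusion

Take $s_j=qh_j$, so that $s_j-s_{j+1}=d_j$. Fix $J$ as in the Lemma, and so large that $s_{j+1}-\tau h_j\ge\nu h_j$ for $j\ge J$. This is possible because $q>\nu+\tau$ and $h_{j+1}/h_j\to1$.

There is a constant $K$, depending only on $n,a,r,\tau,\nu$, such that (9) holds with $\delta=K\|F\|_r$. For $j>J$, this follows from (6) with $\sigma=r$, since $(1+\eta)q\le r$ and $p<r$. For $j=J$, it holds because $F_J$ has a fixed finite set of modes.

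Put $\varepsilon^*=1/K$. Then $\delta\le1$ and the Lemma applies. By (7) and (11),
$$\|\Phi_{j+1}-\Phi_j\|_\nu\lesssim\delta\,e^{-(1-a)(p-\tau-\nu)j^2}.\tag{13}$$
This bound is summable because $p>\tau+\nu$, and so is the bound $|\mu_j|\le2\delta_j$. Hence $\lambda_j\to\lambda$ and $\Phi_j-\mathrm{id}\to\Phi-\mathrm{id}$ in $\mathcal F_\nu$, with
$$|\lambda|+\|\Phi-\mathrm{id}\|_\nu\le C\|F\|_r .$$
Convergence in $\mathcal F_\nu$ implies convergence in $C^1$. Thus $|D\Phi-I|\le\frac14$ on $\mathbb R^n$, and $\Phi$ is a diffeomorphism of $\mathbb T^n$. Since $F_j\to F$ and $E_j\to0$ uniformly on $\mathbb T^n$, the pair $(\Phi,\lambda)$ solves (2). ∎

## 3. Optimality and the limit classes

In this section $\omega$ is non-resonant, as in [2].

**Proposition 2.** *Let $0\le\nu<r$ and $\varepsilon,M>0$. Suppose that for every real trigonometric polynomial $F$ with $\|F\|_r\le\varepsilon$, equation (2) has a $C^1$ solution with $\|\Phi-\mathrm{id}\|_\nu\le M$. Then $\omega\in\mathcal A_{r-\nu}$.*

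*Proof.* Given $k\ne0$, choose $\xi\in\mathbb R^n$ with $k\cdot\xi=0$ and $|\xi|=\varepsilon e^{-r\varphi(|k|)}$. Let $F(x)=2\xi\cos(2\pi k\cdot x)$, so that $\|F\|_r=\varepsilon$. With $u=\Phi-\mathrm{id}$, equation (2) reads $Du\,\omega=F\circ\Phi-\lambda$.

Taking the scalar product with $k$ gives $D(k\cdot u)\,\omega=-k\cdot\lambda$. By non-resonance, $k\cdot u$ is constant. So $F\circ\Phi$ is a translate of $F$, and
$$\varepsilon e^{-r\varphi(|k|)}=|2\pi k\cdot\omega|\,|\hat u(k)|\le|2\pi k\cdot\omega|\,Me^{-\nu\varphi(|k|)}.$$
This is (1) with exponent $r-\nu$ and $\gamma=\varepsilon/M$. ∎

Let $\tau(\omega)=\inf\{\tau>0:\omega\in\mathcal A_\tau\}$. When $\tau(\omega)<(1-a)r$, Theorem 1 achieves every loss $r-\nu>\tau(\omega)$. By Proposition 2, its conclusion fails for every loss $r-\nu<\tau(\omega)$.

Now put $\mathcal F_\infty=\bigcap_{r>0}\mathcal F_r$ and $\mathcal F_+=\bigcup_{r>0}\mathcal F_r$. Additional regularity of $F$ passes to $\Phi$ with no additional smallness condition.

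**Proposition 3.** *If in Theorem 1 we also have $F\in\mathcal F_\infty$, then the solution constructed above satisfies $\Phi-\mathrm{id}\in\mathcal F_\infty$.*

*Proof.* Keep $J$ and $\delta$ from §2.3. The maps $\Phi_j$ do not depend on the widths $s_j$, so we may estimate them again on wider strips. Fix $L\ge1$ and take
$$s_j=qh_j+\min\{\theta,L\nu h_j\},\qquad\theta>0 .$$
The first condition in (9) holds because the added term is non-increasing. By (6) with $\sigma=2(q+L\nu)$, the second holds for all $j$ beyond an index independent of $\theta$. For the finitely many remaining $j$, it holds strictly at $\theta=0$, and hence for small $\theta>0$ by continuity. Fix such a $\theta$. The Lemma then applies.

For large $j$ we have
$$s_{j+1}-\tau h_j=(q+L\nu)h_{j+1}-\tau h_j\ge L\nu h_j .$$
Using (3) at $t=L|k|$ gives the following variant of (7):
$$\|f\|_{L^a\nu}\le e^{(1-a)\nu j^2}|f|_{L\nu h_j}.$$
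By (11), the bound (13) therefore holds in the norm $\|\cdot\|_{L^a\nu}$ for large $j$. Each $\Phi_j-\mathrm{id}$ is analytic, and so lies in $\mathcal F_\infty$. Hence $\Phi-\mathrm{id}\in\mathcal F_{L^a\nu}$ for every $L\geq 1$. ∎

For $\mathcal G=\mathcal F_\infty$ or $\mathcal F_+$, call (2) *$r$-solvable in $\mathcal G$* if every $F\in\mathcal G$ with $\|F\|_r$ small enough admits a solution with $\Phi-\mathrm{id}\in\mathcal G$, and these solutions tend to $(\mathrm{id},0)$ in $C^1\times\mathbb R^n$ as $\|F\|_r\to0$. We recover the two qualitative theorems of [2, §3.2].

**Corollary 4.**

1. *$\omega\in\bigcup_{\tau>0}\mathcal A_\tau$ if and only if (2) is $r$-solvable in $\mathcal F_\infty$ for some $r>0$.*
2. *$\omega\in\bigcap_{\tau>0}\mathcal A_\tau$ if and only if (2) is $r$-solvable in $\mathcal F_+$ for every $r>0$.*

*Proof.* If $\omega\in\mathcal A_\tau$ and $\tau<(1-a)r$, then Theorem 1 and Proposition 3 give $r$-solvability in both classes. Conversely, $r$-solvability in either class implies $\omega\in\mathcal A_r$, by Proposition 2 with $\nu=0$. ∎

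## References

[1] V. I. Arnold, *Small denominators I. Mappings of the circle onto itself*, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 21–86.

[2] A. Bounemoura, *Optimal linearization of vector fields on the torus in non-analytic Gevrey classes*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 39 (2022), 501–528. Statements and section numbers are quoted from arXiv:2006.05673.

[3] A. Bounemoura and J. Féjoz, *KAM, α-Gevrey regularity and the α-Bruno–Rüssmann condition*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), 1225–1279.

[4] J. Lopes Dias and J. P. Gaivão, *Linearization of Gevrey flows on $\mathbb T^d$ with a Brjuno type arithmetical condition*, J. Differential Equations 267 (2019), 7167–7212.

[5] J. Moser, *A rapidly convergent iteration method and non-linear differential equations II*, Ann. Scuola Norm. Sup. Pisa (3) 20 (1966), 499–535.

[6] H.-J. Petzsche and D. Vogt, *Almost analytic extension of ultradifferentiable functions and the boundary values of holomorphic functions*, Math. Ann. 267 (1984), 17–35.

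[7] G. Popov, *KAM theorem for Gevrey Hamiltonians*, Ergodic Theory Dynam. Systems 24 (2004), 1753–1786.

[8] J. Pöschel, *On elliptic lower dimensional tori in Hamiltonian systems*, Math. Z. 202 (1989), 559–608.

[9] J. Pöschel, *KAM à la R*, Regul. Chaotic Dyn. 16 (2011), 17–23.

[10] J. Pöschel, *KAM below $C^n$*, arXiv:2104.01866 (2021).

[11] H. Rüssmann, *KAM iteration with nearly infinitely small steps in dynamical systems of polynomial character*, Discrete Contin. Dyn. Syst. Ser. S 3 (2010), 683–718.
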